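\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ovt}{\mathbin{\bar\otimes}}

\begin{document}

\title[Regular Subalgebras in HNN Extensions]{Regular Subalgebras and their Commutants in HNN Extensions of von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
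Let $Q$ be a regular subalgebra with expectation in an HNN extension $M=N\bigstar_D\theta$ of any type. Under a hypothesis weaker than the one in Ueda's theorem on centers and central sequences, we split $M$ into two direct summands. After amplification, $Q'\cap M^\omega$ is unitarily conjugate into $D^\omega$ on the first summand, and $Q$ is unitarily conjugate into $D$ on the second. Ueda's theorem is the case $Q=M$. We deduce that every tensor product decomposition of such a factor $M$ comes from one of $(N,D,\theta)$. When $N$ is a factor, the hypothesis holds as soon as $D\neq N\neq\theta(D)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M=N\bigstar_D\theta$ be an HNN extension of $\sigma$-finite von Neumann algebras \cite{U1}. Ueda identified $M$ with a corner of an amalgamated free product, and deduced in \cite[Theorem 3.3]{U2} that $\cZ(M)$ and $M'\cap M^\omega$ consist of $\theta$-fixed elements of $D$ and $D^\omega$. His hypothesis is that $N$ contains suitable Haar unitaries over $D$ and over $\theta(D)$. For groups, the corresponding statement is one instance of a dichotomy: in a non-ascending HNN extension, either a normal subgroup or its centralizer lies in the edge group. The purpose of this paper is to prove this dichotomy for von Neumann algebras, central sequences included.

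Suppose for the moment that $M$ is a factor, and let $Q\subseteq M$ be any regular subalgebra with expectation. We show in Theorem \ref{main} that one unitary in $M\ovt B(\cK)$, for a suitable Hilbert space $\cK$, conjugates either the whole of $Q$ or the whole of $Q'\cap M^\omega$ into $D^\omega\ovt B(\cK)$. Moreover, the image is fixed pointwise by an inner perturbation of $\theta$. The choice $Q=M$ gives back Ueda's theorem. Other choices show that every injective regular subalgebra with expectation is stably conjugate into $D$, and that every tensor product decomposition of $M$ is stably induced by one of $(N,D,\theta)$. Our hypothesis, Assumption \ref{ass}, follows from Ueda's. It also covers every HNN extension with $D\neq N\neq\theta(D)$ in which $N$ is a factor, whatever the expectations and their indices are, and every such extension in which $M$ is a factor and the data preserve a trace. The statement with no hypothesis at all is false (Example \ref{ex}).

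The closest earlier results locate subalgebras up to Popa's intertwining relation, that is, they embed a corner. In the tracial case, this was done for relative commutants by Chifan and Houdayer \cite{CH}, for their ultrapower versions by Ioana \cite[Theorem 6.3]{Io}, and for relatively amenable subalgebras with large normalizer by Ioana \cite{Io} and Vaes \cite{Va}. In type III, Houdayer and Isono \cite{HI} studied centers and asymptotic centralizers, and Isono \cite[Theorem G]{Is} treated relatively injective subalgebras that contain their relative commutants. Tensor product decompositions were described for certain group factors and for amalgams of II$_1$ factors over a subfactor of infinite index, see \cite{CdSS} and \cite[Theorem 6.3]{Su}. Theorem \ref{main} concerns regular subalgebras only, but it applies to all of them with expectation, allows every type and finite index, and gives a unitary conjugacy by a unitary that does not belong to an ultrapower.

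We work with the projections associated with the two halves of the Bass--Serre tree. For amalgamated free products, the $C^*$-algebra obtained by adjoining them was studied by Hasegawa \cite{Ha}, and the same projections define the free Hilbert transforms of Mei and Ricard \cite{MR}. The use of central states on a boundary algebra is an idea of Boutonnet and Carderi \cite{BC}. There are two new steps. Proposition \ref{conj} turns intertwiners into a unitary conjugacy. Lemma \ref{conv} is a noncommutative form of the convergence property of groups acting on trees, and it takes the place of the weak compactness method of Ozawa--Popa \cite{OP} and Popa--Vaes \cite{PV}.

The paper has three sections. In \S1 we fix notation and set up an averaging procedure that works in type III. The two steps just mentioned are carried out in \S2. In \S3 we derive the results and discuss their hypotheses.

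\section{Preliminaries on HNN extensions}

We use standard forms, conditional expectations and operator valued weights as in \cite{Ta}. A subalgebra is \emph{with expectation} if it is the range of a faithful normal conditional expectation, and \emph{regular} if its unitary normalizer generates the ambient algebra. We write $M^\omega$ for the Ocneanu ultrapower, and use the identity $\sigma^{\varphi^\omega}=(\sigma^\varphi)^\omega$ from \cite[Theorem 4.1]{AH}.

\subsection{Basic Setup}
Let $N\supseteq D$ be $\sigma$-finite von Neumann algebras and $\theta:D\to N$ a normal unital embedding. Let $E_D$ and $E_\theta$ be faithful normal conditional expectations of $N$ onto $D$ and $\theta(D)$, with kernels $N^\circ$ and $N_\theta^\circ$. A word $n_0u^{\varepsilon_1}n_1\cdots u^{\varepsilon_\ell}n_\ell$ with $\ell\geq1$, $n_j\in N$, $\varepsilon_j=\pm1$ is \emph{reduced} if $n_j\in N^\circ$ whenever $(\varepsilon_j,\varepsilon_{j+1})=(-1,1)$, and $n_j\in N^\circ_\theta$ whenever $(\varepsilon_j,\varepsilon_{j+1})=(1,-1)$. The HNN extension $M$ is generated by $N$ and a unitary $u$ with $u\theta(d)u^*=d$ for $d\in D$. It carries a faithful normal conditional expectation $E_N$ onto $N$ that vanishes on reduced words. The $*$-algebra $M_0$ generated by $N$ and $u$ is the algebraic HNN extension. We also write $E_D$ for $E_D\circ E_N$.

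For a faithful normal state $\varphi_0$ on $D$, put
\[
\psi=\varphi_0\circ E_D,\qquad \psi_\theta=\varphi_0\circ\theta^{-1}\circ E_\theta\circ E_N=\psi\circ\Ad u .
\]
The positive vector in $L^2(M)$ that represents a normal state $\varphi$ is denoted by $\xi_\varphi$. Let $e$ be the Jones projection onto $L^2(D)$, and $\langle M,e\rangle=(JDJ)'$. The gauge action of $\mathbf T$ is given by $\gamma_\lambda|_N=\mathrm{id}$ and $\gamma_\lambda(u)=\lambda u$. It is implemented by the unitaries $U_\lambda:x\xi_\psi\mapsto\gamma_\lambda(x)\xi_\psi$, which lie in $N'\cap\langle M,e\rangle$. Thus $P_0=\int U_\lambda\,d\lambda$ is the projection onto the vectors of degree zero in $u$.

\subsection{Half-Tree Projections}
A reduced word \emph{begins with $u$} if $\varepsilon_1=1$ and $n_0\in D$. It \emph{begins with $u^*$} if $\varepsilon_1=-1$ and $n_0\in\theta(D)$. It \emph{ends with $u^*$} if its adjoint begins with $u$. Let $F,F',G$ be the projections onto the closed spans of the vectors $x\xi_\psi$, for $x$ of these three kinds respectively. They lie in $\langle M,e\rangle$. They commute with $\Delta_\psi^{it}$ because $\sigma^\psi_t(u)\in uN$ \cite[Theorem 4.1]{U1}, and hence $G=JFJ$.

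Multiplication of reduced words shows that $F$ commutes with $D$, that $F'$ commutes with $\theta(D)$, and that for $n\in N$
\begin{gather}
FnF=E_D(n)F,\quad F'nF'=E_\theta(n)F',\quad FnF'=0,\quad uF'u^*=1-F,\label{F}\\
nG=Gn,\qquad uGu^*=G+e.\label{G}
\end{gather}
In particular,
\begin{equation}\label{comm}
[G,M_0]\subseteq\operatorname{span}M_0eM_0 .
\end{equation}
Put $\cT_0=M_0+\operatorname{span}M_0FM_0$. If $T\in\cT_0$ or $T=G$, and $x\in M_0$, we define $T[x]\in M_0$ by $T[x]\xi_\psi=Tx\xi_\psi$. Note that $G[x^*]=F[x]^*$. Finally, put
\[
\Lambda(x)=xF-G[x]\in\cT_0 .
\]

\begin{lemma}\label{Lam}
For $x\in M_0$ we have $F\Lambda(x)=\Lambda(F[x])+E_D(x)F$. In particular, $\cT_0$ is a $*$-algebra.
\end{lemma}
\begin{proof}
For $x\in N$ this is the first relation in \eqref{F}. By linearity, it remains to treat a reduced word $x$ in which each of $n_0,n_\ell$ lies in $D$ or in $N^\circ$. Then $\Lambda(x)=xR$, where $R=F-1$ if $x$ ends with $u^*$, and $R=F$ otherwise. By \eqref{F}, the operators in $uNF$ and $uN_\theta^\circ F'$ have range under $F$. Those in $u^*NF'$, $u^*N^\circ F$ and $u^*D(1-F)$ have range under $F'$. Reading $x$ from the right, we find that $u^{\varepsilon_1}n_1\cdots n_\ell R$ has range under $F$ if $\varepsilon_1=1$, and under $F'$ if $\varepsilon_1=-1$. Hence $F\Lambda(x)=\Lambda(x)$ if $x$ begins with $u$, and $F\Lambda(x)=0$ otherwise.
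\end{proof}

This proof applies in any representation satisfying \eqref{F}. We write $\cT$ for the norm closure of $\cT_0$.

\subsection{Modular Theory}\label{core}
The core $\widetilde M=M\rtimes_{\sigma^\psi}\mathbf R$ is an HNN extension $\widetilde N\bigstar_{\widetilde D}\widetilde\theta$ with the same stable unitary \cite[\S4]{U1}, and its data preserve the canonical trace. We realize $L^2(\widetilde M)$ as $L^2(\mathbf R,L^2(M))$. The group $\mathbf R$ acts by translation, and $M$ acts on the right pointwise. An operator $S\in B(L^2(M))$ acts by $\Delta_\psi^{-it}S\Delta_\psi^{it}$ at the point $t$. This normal representation extends the left action of $M$, and it sends $e$ and $F$ to the corresponding projections for $\widetilde M$.

Let $\varphi$ be another faithful normal state on $M$. Put $c_t=[D\varphi:D\psi]_t$ and $\alpha_t=\Ad(c_t\Delta_\psi^{it})$, so that $\alpha_t|_M=\sigma_t^\varphi$. Choose a projection $p$ of trace one in the copy of $L(\mathbf R)$ in $\widetilde M$ associated with $\varphi$. As a vector in $L^2(\widetilde M)$, it has the form
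\begin{equation}\label{p}
p(t)=f(t)\,c_{-t}^*\xi_\varphi,\qquad f\in L^2(\mathbf R),\quad \|f\|_2=1 .
\end{equation}

\subsection{Averaging}
For a finite column $X=(x_i)$ over $M$, put $\Phi_X(S)=\sum x_i^*Sx_i$. An \emph{average} is a unital map $\Phi$ on $B(L^2(M))$ which is a pointwise weak limit of maps $\Phi_X$ with $\|X\|\le1$, and whose restriction to $M$ is normal. It is completely positive and $JMJ$-bimodular, and it preserves every von Neumann algebra containing $M$. We call $\Phi$ \emph{mixing} if $\Phi(MeM)=0$.

We will often use the following consequence of the Cauchy--Schwarz inequality. If a completely positive map $\Phi$ is normal on $M$, then $(a,b)\mapsto\Phi(a^*Sb)$ is continuous on bounded subsets of $M\times M$, from the strong to the weak topology. The continuity is uniform over all $\Phi$ with a given restriction to $M$. Together with \eqref{comm} and Kaplansky's theorem, this shows that if an average $\Phi$ and an operator $r$ satisfy $\Phi(MeM)r=0$, then
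\begin{equation}\label{mix}
\Phi(a[G,b]c)r=0,\qquad \Phi\Big(\sum_j m_j^*Gm_j\Big)r=\Phi(G)r .
\end{equation}
Here $a,b,c\in M$, and $(m_j)$ is any possibly infinite family in $M$ with $\sum m_j^*m_j=1$. Since $F=JGJ$, \eqref{comm} also shows that for a projection $z\in\cZ(M)$,
\begin{equation}\label{inM}
\Phi(MeM)z=0\quad\Longrightarrow\quad z\Phi(\cT)z\subseteq(JM_0J)'=M .
\end{equation}

Let $P\subseteq M^\omega$ be a von Neumann subalgebra that is invariant under $\sigma^{\varphi^\omega}$, for some faithful normal state $\varphi$ on $M$. The case $P\subseteq M$ is allowed. For a normal $M$-$M$ bimodule $Y$, let $\cL(Y)$ be the space of bounded right $M$-linear maps $L^2(M)\to Y$, and put
\[
\cE(P,Y)=\{L\in\cL(Y): x_nL-Lx_n\to0\text{ strongly along $\omega$, for all }(x_n)\in P\}.
\]
In particular, $\cE(P,L^2(M))=P'\cap M$.

The centralizer of $P$ may be trivial, so we average over pairs instead of unitaries. Write $\xi=\xi_{\varphi^\omega}$ and, as in \cite{Ma}, consider $P_s=\{x\in P:x\xi=\xi x^*\}$. The span of $P_s$ contains all analytic elements of $P$. Let $\mathcal X$ be the set of pairs $X=(x_1,x_2)$ in $P_s$ with $x_1^*x_1+x_2^*x_2=1$.

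Every contraction $x_1\in P_s$ belongs to such a pair. Indeed, let $k=(1-x_1^*x_1)^{1/2}$, take the polar decomposition $k\xi=v|k\xi|$ in $L^2(P)$, and put $x_2=v^*k$. (A similar completion is used for quantum Markov chains in \cite{GCDK}.) For $X\in\mathcal X$ and $a\in M$,
\begin{equation}\label{inv}
\sum_i\varphi^\omega(x_i^*ax_i)=\sum_i\langle a\xi x_i^*,\xi x_i^*\rangle=\varphi(a).
\end{equation}
Represent $X$ by contractive columns $(x_{i,n})_i$ over $M$, constant in $n$ if $P\subseteq M$. For $L$ in $\cL(Y)$ or in $B(L^2(M))$, let $\Phi_X(L)$ be the weak limit of $\sum_ix_{i,n}^*Lx_{i,n}$ along $\omega$.

\begin{lemma}\label{av}
\begin{itemize}
\item[(1)] $\cE=\cE(P,Y)$ is the set of common fixed points in $\cL(Y)$ of the $\Phi_X$, $X\in\mathcal X$. It is a weakly closed right $(P'\cap M)$-module, and $\cE^*\cE\subseteq P'\cap M$.
\item[(2)] Some net of convex combinations of products of the $\Phi_X$ converges pointwise weakly, on $\cL(Y)$ and on $B(L^2(M))$, to a map $\Phi^P$ with the following properties. On $B(L^2(M))$ it is an average whose restriction to $M$ preserves $\varphi$. For $L\in\cL(Y)$ we have $\Phi^P(L)\in\cE$, and $\Phi^P(L)\xi_\varphi$ is the orthogonal projection of $L\xi_\varphi$ onto $\overline{\cE\xi_\varphi}$.
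\end{itemize}
\end{lemma}
\begin{proof}
For $L\in\cL(Y)$ we have $L^*L\in M$. So \eqref{inv} shows that $L\xi_\varphi\mapsto\Phi_X(L)\xi_\varphi$ is a contraction, and that
\[
\lim_{n\to\omega}\sum_i\|(x_{i,n}L-Lx_{i,n})\xi_\varphi\|^2=2\|L\xi_\varphi\|^2-2\operatorname{Re}\langle\Phi_X(L)\xi_\varphi,L\xi_\varphi\rangle .
\]
The seminorm $x\mapsto\lim_\omega\|(x_nL-Lx_n)\xi_\varphi\|$ is $\sigma$-strongly continuous on $M^\omega$, and $\xi_\varphi$ is cyclic for the right action. This identifies the fixed points with $\cE$ and shows that $\cE$ is weakly closed. If $L,L'\in\cE$, then $\Phi_X(L^*L')=L^*L'$ for all $X$, so $L^*L'\in P'\cap M$. This proves (1).

By the Alaoglu--Birkhoff theorem, the projection onto the fixed vectors of a semigroup of Hilbert space contractions lies in the strongly closed convex hull of the semigroup. Passing to a subnet gives (2).
\end{proof}

Our main example of $Y$ is
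\[
H=L^2(\langle M,e\rangle)=L^2(M)\otimes_DL^2(M).
\]
Let $\widehat E$ be the operator valued weight with $\widehat E(aeb)=ab$. Put $\widehat\varphi=\varphi\circ\widehat E$, with GNS map $k\mapsto\widehat k$. If $\widehat E(k^*k)$ is bounded, then $L_k:a\xi_\varphi\mapsto\widehat{ka}$ belongs to $\cL(H)$. Since the GNS map is weakly closed, the map $\Phi^P$ for $Y=H$ satisfies
\begin{equation}\label{Lk}
L_{\Phi^P(k)}=\Phi^P(L_k)\in\cE(P,H)\qquad(k\in MeM).
\end{equation}
Let $z(P)\in P'\cap M$ be the join of the right supports of the elements of $\cE(P,H)$. By \eqref{Lk},
\begin{equation}\label{z}
\Phi^P(MeM)(1-z(P))=0 .
\end{equation}
This is a version of Popa's intertwining criterion.

We call $P$ \emph{normalized} if the group $\cG$ of unitaries $y\in M$ with $yPy^*=P$ generates $M$. We have $y\cE(P,H)y^*=\cE(P,H)$ for $y\in\cG$, so $z(P)\in\cZ(M)$ when $P$ is normalized.

\section{Observations}

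\subsection{The Hypothesis}

\begin{assumption}\label{ass}
One of the following holds.
\begin{itemize}
\item[(I)] The state $\varphi_0$ can be chosen so that $\psi=\psi_\theta$ on $\cZ(N)$, and no nonzero central projection of $M$ annihilates $N^\circ$ or $N_\theta^\circ$.
\item[(II)] For both $K=D$ and $K=\theta(D)$, every bounded positive $N$-bimodule map from $\operatorname{span}Ne_KN\subseteq\langle N,e_K\rangle$ to $N$ is zero.
\end{itemize}
\end{assumption}

\begin{remarks}\label{cases}{\rm
(1) Condition (I) holds if $N$ is a factor and $D\neq N\neq\theta(D)$, since $E_N$ then maps nonzero central projections to nonzero scalars. It also holds if the data preserve a tracial state, $M$ is a factor and $D\neq N\neq\theta(D)$. It holds for every non-ascending HNN extension of groups as well.

(2) Ueda's hypothesis \cite[Assumption 3.1]{U2} provides, for each $K$, a unitary $v$ in the centralizer of a faithful normal state $\chi$ on $N$ such that the projections $v^je_Kv^{-j}$, $j\in\mathbf Z$, are orthogonal. A map $\Theta$ as in (II) then satisfies $n\chi(\Theta(e_K))\le\|\Theta\|$ for all $n$. Hence (II) holds.

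(3) A map as in (II) extends normally to $\langle N,e_K\rangle$, because the associated GNS representations are induced from normal representations of $K$. The range of a normal conditional expectation on a type I algebra is of type I. Hence (II) holds when $D$ is of type I and $N$ has no type I summand. This includes the Cartan case of \cite[Theorem 3.5]{U2}.}
\end{remarks}

Assumption \ref{ass} is in force until \S\S3.3. It enters the proofs through the next lemma.

\begin{lemma}\label{two}
\begin{itemize}
\item[(a)] Every positive $M_0$-bimodule map $\Psi:\cT\to M$ is zero.
\item[(b)] There are mixing averages $\Phi_+,\Phi_-$ such that $\kappa=\Phi_-(G)-\Phi_+(G)$ satisfies $\kappa\ge e$ and $P_0\kappa P_0=e$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Put $h=\Psi(F)$, $h'=\Psi(F')$ and $c=\Psi(1)\in\cZ(M)$. Then $h+uh'u^*=c$, so it suffices to show that $h=h'=0$.

Assume (II). By \eqref{F}, the maps $ae_Db\mapsto aFb$ and $ae_{\theta(D)}b\mapsto aF'b$, $a,b\in N$, are contractive $*$-homomorphisms. Composing them with $E_N\circ\Psi$ gives $E_N(h)=E_N(h')=0$.

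Assume (I). The $C^*$-algebras spanned by $NFN$ and $NF'N$ are orthogonal. Let $\bar h$ and $\bar h'$ be the suprema of $\Psi$ over the positive parts of their open unit balls, which are upward directed sets. Then $\bar h,\bar h'$ commute with $N$, and
\[
h\le\bar h,\qquad h'\le\bar h',\qquad\bar h+\bar h'\le c .
\]
Since $E_N(\bar h')\in\cZ(N)$, we obtain
\[
\psi(c-h)=\psi_\theta(h')\le\psi_\theta(\bar h')=\psi(\bar h')\le\psi(c-\bar h)\le\psi(c-h).
\]
Hence $h=\bar h$ and $h'=\bar h'=c-h=uh'u^*$. So $h$ and $h'$ are central in $M$. For a contraction $n\in N^\circ$ we have $F+nFn^*\le1$, whence $h+nhn^*\le\bar h=h$. Thus $N^\circ h=0$, and likewise $N^\circ_\theta h'=0$. By (I), $h=h'=0$.

(b) Assume (II), and let $L\in\cE(N,H)$. The projection $F+e$ also satisfies the first relation in \eqref{F}. The argument in (a), applied to $S\mapsto L^*SL$, therefore gives $(F+e)L=F'L=0$. The $N$-translates of the ranges of $F+e$ and $F'$ span $L^2(M)$, so $L=0$. By \eqref{z}, $\Phi_+=\Phi^N$ is mixing, and it fixes $G$. With $\Phi_-=\Ad u\circ\Phi_+$ we get $\kappa=e$.

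Assume (I). Apply Lemma \ref{av} with $P=N$, $\varphi=\psi_\theta$ and $Y=L^2(M)$. The resulting average maps $N$ into $\cZ(N)$, so it pulls $\psi|_N$ back to $\psi_\theta|_N$. By the Hahn--Banach theorem, for each $\ell$ there is an isometric column $a$ over $N$ with $\|\psi\circ\Phi_a-\psi_\theta\|\le\ell^{-2}$ on $N$. The same bound holds on $M$, since $\Phi_a$ commutes with $E_N$. Likewise, there is an isometric column $a'$ over $N$ with $\|\psi_\theta\circ\Phi_{a'}-\psi\|\le\ell^{-2}$.

Put $w_+=ua$ and $w_-=a'u^*$. Then $\|\psi\circ(\Phi_{w_\pm})^\ell-\psi\|\le1/\ell$. Let $\Phi_\pm$ be the limits of $(\Phi_{w_\pm})^\ell$ along one free ultrafilter in $\ell$. They preserve $\psi$, so they are averages. The map $(\Phi_{w_\pm})^\ell$ is given by a column of degree $\pm\ell$, and $e\le P_0$. Hence $\Phi_\pm$ vanish on $M_0eM_0$, and so on $MeM$. By \eqref{G},
\[
(\Phi_{w_-})^\ell(G)-(\Phi_{w_+})^\ell(G)=e+\sum_{k=1}^{\ell-1}(\Phi_{w_-})^k(e)+\sum_{k=1}^{\ell}(\Phi_{w_+})^k(e).
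\]
Every term in the two sums is positive and is annihilated by $P_0$.
\end{proof}

\subsection{From Intertwiners to Unitary Conjugacy}
Once a Hilbert space $\cK$ is chosen, we write $A^\infty=A\ovt B(\cK)$. We keep the symbols $u,\theta,E_N$ for their amplifications and ultrapowers.

We need one standard fact. Let $\cE\subseteq B(H_1,H_2)$ be a weakly closed subspace with $\cE\cE^*\cE\subseteq\cE$, whose left and right supports are both $1$. Then $\cE\ovt B(\cK)$ contains a unitary for all sufficiently large $\cK$. Indeed, the two corner projections of the linking algebra have central support $1$, so their large multiples are equivalent.

\begin{proposition}\label{conj}
Let $P\subseteq M^\omega$ be normalized and invariant under $\sigma^{\varphi^\omega}$. Suppose that $\cZ(M)\subseteq P$ and $z(P)=1$. Then there are a Hilbert space $\cK$ and unitaries $W\in M^\infty$, $v\in N^\infty$ such that
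\[
W(P\otimes1)W^*\subseteq\{d\in(D^\omega)^\infty:v\theta(d)v^*=d\}.
\]
\end{proposition}
\begin{proof}
Write $\cE=\cE(P,H)$ and take $\cK$ large. The right $D$-modules $L^2(M)\otimes\cK$ and $L^2(D)\otimes\cK$ are isomorphic. The left action on the first one thus gives a normal unital $*$-homomorphism $\rho:M\to D^\infty$. Accordingly, we identify $H\otimes\cK$ with $L^2(M)\otimes\cK$, where $M$ acts on the left through $\rho$.

Since $z(P)=1$, polar decomposition and a maximality argument give partial isometries in $\cE$ whose initial projections sum to $1$. Together they form an isometry $m\in\cE(P,H\otimes\cK)$. In our picture, $m$ is an isometric column over $M$, and
\begin{equation}\label{m}
mx_n-\rho(x_n)m\to0\quad\text{strongly, for all }(x_n)\in P .
\end{equation}
Let $S\in D'\cap\langle M,e\rangle$. Then $S\otimes1$ commutes with $\rho(M)$, so \eqref{m} shows that $m^*Sm$ is fixed by every $\Phi_X$. The same holds for $ym^*Smy^*$ with $y\in\cG$, because $my^*$ satisfies \eqref{m} with $\rho\circ\Ad y^*$ in place of $\rho$. Put $g=m^*Gm$.

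\smallskip\noindent
\emph{Step 1. The von Neumann algebra $\cC$ generated by $M$ and all the $m^*Sm$ is $\langle M,e\rangle$.}
By \eqref{mix}, $\Phi_\pm(G)=\Phi_\pm(g)\in\cC$. Hence $\kappa\in\cC$.

Next, $m^*U_\lambda m=y_\lambda U_\lambda$, where $y_\lambda=m^*\gamma_\lambda(m)\in M$ tends strongly to $1$ as $\lambda\to1$. Let $z_\lambda$ be the central support of $y_\lambda$. Then $z_\lambda U_\lambda\in\cC$ and $z_\lambda\to1$. For $c\in\cZ(M)\subseteq P$ we have $mc=\rho(c)m$, and therefore $y_\lambda\gamma_\lambda(c)=cy_\lambda$. It follows that $z_\lambda\gamma_\lambda(z_\lambda)=z_\lambda$, and so $(z_\lambda U_\lambda)^k=z_\lambda U_{\lambda^k}$ for $k\ge1$. When $\lambda$ has infinite order, this gives $z_\lambda P_0\in\cC$. Letting $\lambda\to1$, we get $P_0\in\cC$. Thus $e=P_0\kappa P_0\in\cC$.

\smallskip\noindent
\emph{Step 2. The closed span $H_0$ of $\cE L^2(M)$ is $H$.}
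The space $H_0$ is invariant under the right action of $M$ and the left action of $\cG$. If $L\in\cE$ and $k\in\langle M,e\rangle$ is fixed by all $\Phi_X$, then $\Phi_X(kL)=\Phi_X(k)L=kL$, so $kL\in\cE$. By Step 1, $H_0$ is invariant under $\langle M,e\rangle$. The projection onto $H_0$ is therefore right multiplication by a projection $r\in M'\cap\langle M,e\rangle$.

The modular invariance of $P$ gives $\Delta_{\widehat\varphi}^{it}\cE\Delta_\varphi^{-it}=\cE$. So $r$ lies in the centralizer of $\widehat\varphi$, and $\widehat k\,r=\widehat{kr}$. Now \eqref{Lk} yields $\Phi^P(MeM)(1-r)=0$. Both $g$ and $ygy^*$, $y\in\cG$, are fixed by $\Phi^P$. Hence \eqref{mix} gives
\[
g(1-r)=\Phi^P(G)(1-r)=ygy^*(1-r).
\]
Thus $g(1-r)$ commutes with $M$. Consequently
\[
\Phi_\pm(G)(1-r)=\Phi_\pm(g(1-r))=g(1-r),
\]
and $\kappa(1-r)=0$. As $\kappa\ge e$, we get $e(1-r)=0$. Since $r$ commutes with $M$, it follows that $r=1$.

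\smallskip\noindent
\emph{Step 3. Construction of $W$.}
Both supports of $\cE$ are now equal to $1$, so $\cE\ovt B(\cK)$ contains a unitary $W$. In our picture, $W\in M^\infty$. Its columns lie in $\cE(P,H\otimes\cK)$. For $x=(x_n)\in P$, it follows that $W(x_n\otimes1)W^*-\rho(x_n)\to0$ strongly.

The $(i,j)$ entry of $W(x_n\otimes1)W^*$, applied to $\xi_\psi$, is $\sum_kW_{ik}x_nW_{jk}^*\xi_\psi$. This sum converges uniformly in $n$, and the entries of $\rho(x_n)$ lie in $D$. Hence each entry of $x^W:=W(x\otimes1)W^*$ has $\|\cdot\|_{\psi^\omega}$-distance zero from $D^\omega$. That is, $x^W\in(D^\omega)^\infty$.

\smallskip\noindent
\emph{Step 4. Construction of $v$.}
Put $R=W(P'\cap M)^\infty W^*$. For $y\in\cG$, the unitary $\rho(y)W(y^*\otimes1)$ lies in $\cE\ovt B(\cK)$. So $\rho(y)$ is a unitary of $R$ times $W(y\otimes1)W^*$. Therefore $R\rho(\cG)$ spans a weakly dense subspace of $M^\infty$, and hence so do $RD^\infty$ and $D^\infty R$. Consider
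\[
\mathcal I=\{a\in N^\infty:x^Wa=a\theta(x^W)\text{ for all }x\in P\}.
\]
It is weakly closed, satisfies $\mathcal I\mathcal I^*\mathcal I\subseteq\mathcal I$, and contains $E_N(Ru)$. Each of the sets
\[
E_N(Ru)\theta(D^\infty)=E_N(RD^\infty u),\qquad D^\infty E_N(Ru)=E_N(D^\infty Ru)
\]
spans a weakly dense subspace of $N^\infty$. So both supports of $\mathcal I$ are $1$. After a further amplification, $\mathcal I$ contains a unitary $v$.
\end{proof}

\subsection{A Convergence Inequality}
Let $q\in C^*(M_0)^{**}\subseteq\cT^{**}$ be the support of the representation of $C^*(M_0)$ on $L^2(M)$. Then $\cB=q\cT^{**}q$ contains $M=qC^*(M_0)^{**}$. Its normal states are the states of $\cT$ whose restrictions to $M_0$ extend normally to $M$. Inside $\cB$, we write $F$ for $qFq$. The automorphism $\Ad\Delta_\psi^{it}$ of $\cT$ induces one of $\cB$. Composing it with $\Ad c_t$, we obtain an action $\alpha$ on $\cB$ that extends $\sigma^\varphi$.

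Let $A\subseteq M$ have a $\varphi$-preserving conditional expectation $E_A$. Denote by $\fE(A)$ the set of unital completely positive maps $\cT\to A$ that agree with $E_A$ on $M_0$. Equivalently, it is the set of normal conditional expectations $\cB\to A$ that extend $E_A$. It is convex, and compact for pointwise weak convergence on $\cT$. By \S\S1.4, $\Psi\mapsto\Psi(aFb)$ is continuous for all $a,b\in M$. So if $\fE(A)$ is nonempty, it contains an $\alpha$-equivariant element, by the Markov--Kakutani theorem.

In the next lemma, $\mu_+$ and $\mu_-$ play the roles of an attracting and a repelling point on the boundary of a tree.

\begin{lemma}\label{conv}
Suppose that $z(A)=0$, and put $A^c=A'\cap M$. There are states $\mu_\pm\in\varphi\circ\fE(A^c)$ with the following property. If $\Psi\in\fE(A)$ is $\alpha$-equivariant and $\mu=\varphi\circ\Psi$, then
\[
|\mu(a^*Fb)-\mu_+(a^*Fb)|\le4\,\langle\mu^{1/2},\mu_-^{1/2}\rangle^{1/2}
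\]
for all contractions $a,b\in M_0$. The inner product is taken in $L^2(\cB)$.
\end{lemma}
\begin{proof}
By \eqref{z}, $\Phi=\Phi^A$ is mixing. It is the limit of a net $\Phi_Z$, where each $Z=(z_i)$ is an isometric column over $A$ with $\varphi\circ\Phi_Z=\varphi$. All limits below are taken along this net.

\smallskip\noindent
\emph{Step 1. The two states.}
The map $\Phi$ is $A^c$-bimodular and preserves $\varphi$. By \eqref{inM}, $E_{A^c}\circ\Phi|_{\cT}\in\fE(A^c)$. Put $\mu_+=\varphi\circ\Phi|_\cT$.

The map $\Phi'=\Ad J\circ\Phi\circ\Ad J$ is $M$-bimodular. By \eqref{mix}, $\Phi'(F)=J\Phi(G)J$ commutes with $JA^cJ$. So the compression of $\Phi'|_\cT$ to $L^2(A^c)$ is an element $\Psi'\in\fE(A^c)$, and
\[
\varphi(\Psi'(T))=\lim\sum_i\langle T\xi_\varphi z_i^*,\xi_\varphi z_i^*\rangle .
\]
With $f$ as in \eqref{p}, put $\mu_-=\varphi\circ\int|f(t)|^2\sigma_t^\varphi\circ\Psi'\circ\alpha_{-t}\,dt$. In $L^2(\widetilde M)$ we then have, for $T\in\cT_0$,
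\begin{equation}\label{rep}
\|T(pZ^*)\|_2^2=\int|f(t)|^2\sum_i\langle\alpha_{-t}(T^*T)\xi_\varphi z_i^*,\xi_\varphi z_i^*\rangle\,dt\longrightarrow\mu_-(T^*T).
\end{equation}
To pass to the limit, note that the functionals $\sum_i\langle\,\cdot\,\xi_\varphi z_i^*,\xi_\varphi z_i^*\rangle$ all restrict to $\varphi$ on $M$. Hence the inner sums are equicontinuous in $t$. Since $\Phi$ is mixing, we also have
\begin{equation}\label{null}
\|e(cpZ^*c')\|_2=\|e(c'^*Zpc^*)\|_2\longrightarrow0\qquad(c,c'\in M).
\end{equation}

\smallskip\noindent
\emph{Step 2. A representation adapted to $\mu$.}
Let $(\mathcal H,\eta_0)$ be the GNS representation of $\mu|_\cT$. The formula for $FxF$ given by Lemma \ref{Lam} shows that $n\mapsto\mu(T^*nT)$ is normal on $N$ for every $T\in\cT_0$. So $N$ acts normally on $\mathcal H$. The regular covariant representation of $(\cT,\Ad\Delta_\psi^{it})$ on $L^2(\mathbf R,\mathcal H)$ therefore carries a normal representation of $\widetilde N$. In it, $\widetilde N$, $u$ and $F$ satisfy the HNN relation and \eqref{F}. Thus Lemma \ref{Lam} holds there for the $*$-algebra $\widetilde M_0$ generated by $\widetilde N$ and $u$.

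Put $\eta(t)=f(t)c_{-t}^*\eta_0$. Since $\mu|_M=\varphi$, the subspace $L^2(\mathbf R,\overline{M_0\eta_0})$ is a copy of $L^2(\widetilde M)$, in which $\eta$ is the vector $p$. Hence
\begin{equation}\label{bdd}
\|x\eta\|\le\|x\|_2\qquad(x\in\widetilde M).
\end{equation}
Since $\mu$ is $\alpha$-invariant, the vector $\eta$ induces $\mu$ on $\cT$ and on $MFM$.

\smallskip\noindent
\emph{Step 3. The estimate.}
By Kaplansky's theorem, choose contractive columns $x,y$ over $\widetilde M_0$, depending on the index of the net, such that $\|x-aZp\|_2\to0$ and $\|y-bZp\|_2\to0$. Put $k=x^*$. We apply $\Lambda$ and $T[\,\cdot\,]$ entrywise. Since $\mu\circ\Phi_Z=\mu$,
\[
\mu(a^*Fb)=\lim\langle kFy\eta,\eta\rangle=\lim\big(\langle G[k]y\eta,\eta\rangle+\langle\Lambda(k)y\eta,\eta\rangle\big).
\]
The first term is computed in $L^2(\widetilde M)$:
\[
\langle G[k]y\eta,\eta\rangle=\langle yp,Fx\rangle=\langle\Phi_Z(a^*Fb)p,p\rangle+o(1)\longrightarrow\mu_+(a^*Fb).
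\]

We turn to the second term. For any square integrable row $h$ over $\widetilde M_0$, \eqref{bdd} gives $\|G[h]y\eta\|\le\|h\|_2$ and $\|h^*\eta\|\le\|h\|_2$. Therefore
\begin{equation}\label{bounds}
\|\Lambda(h)y\eta\|\le\|h\|+\|h\|_2,\qquad|\langle\Lambda(h)y\eta,\eta\rangle|\le2\|h\|_2 .
\end{equation}
We claim that for fixed $T\in\cT_0$,
\begin{equation}\label{int}
\|(T\Lambda(k)-\Lambda(T[k]))y\eta\|\longrightarrow0 .
\end{equation}
Call a net of rows $h$ \emph{escaping} if $\|e(ch)\|_2\to0$ for all $c\in M_0$. By \eqref{null}, $k$ is escaping. So is $T[k]$, because $\cT_0e=M_0e$ and hence $e\cT_0=eM_0$. It thus suffices to check \eqref{int} for an arbitrary escaping net $h$, with $T=c\in M_0$ or $T=F$. In these two cases,
\[
c\Lambda(h)-\Lambda(ch)=G[ch]-cG[h],\qquad F\Lambda(h)-\Lambda(F[h])=FE_{\widetilde D}(h).
\]
By \eqref{comm}, $\|G[ch]-cG[h]\|_2\to0$, and also $\|E_{\widetilde D}(h)\|_2\to0$. So \eqref{bdd} proves the claim.

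By \eqref{comm} conjugated with $J$, and by \eqref{null}, we have $\|T(pZ^*a^*)-(T(pZ^*))a^*\|_2\to0$. With \eqref{rep}, this gives $\limsup\|T[k]\|_2^2\le\mu_-(T^*T)$.

Now let $T\in\cT_0$ be self-adjoint, and split the right-hand vector in $\langle\Lambda(k)y\eta,\eta\rangle$ as $(1-T)\eta+T\eta$. From \eqref{bounds} and \eqref{int} we get
\[
|\mu(a^*Fb)-\mu_+(a^*Fb)|\le2\mu((1-T)^2)^{1/2}+2\mu_-(T^2)^{1/2}.
\]
By Kaplansky's theorem, this remains true when $T$ is the support $s\in\cB$ of $(\mu-\mu_-)_+$. Finally, the Powers--St\o rmer inequality gives
\[
\mu(1-s)+\mu_-(s)=1-\tfrac12\|\mu-\mu_-\|\le\langle\mu^{1/2},\mu_-^{1/2}\rangle .\qedhere
\]
\end{proof}

\subsection{From Boundary Expectations to Intertwiners}
In this subsection we suppose that $\cZ(M)\subseteq D$. This inclusion is proved at the start of the proof of Theorem \ref{main}, from Lemma \ref{two} and Proposition \ref{conj} alone. A projection $z\in\cZ(M)$ is then fixed by $\theta$ and is central in $\cT$. Moreover, $Mz$ is an HNN extension of $Nz$ that satisfies Assumption \ref{ass}. So we may freely cut by such projections.

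Each $\Psi\in\fE(A)$ gives an $A$-$A$ bimodular isometry
\[
V_\Psi:L^2(A)\to L^2(\cB),\qquad\chi^{1/2}\mapsto(\chi\circ\Psi)^{1/2}.
\]
(The support of $\Psi$ commutes with $A$, so this reduces to the case of a faithful expectation.) Consequently, for $\mu=\varphi\circ\Psi$, the isometry $L_\mu\in\cL(L^2(\cB))$ defined by $L_\mu(\xi_\varphi x)=\mu^{1/2}x$ commutes with the left action of $A$.

\begin{proposition}\label{bdry}
If $A\subseteq M$ is regular with expectation and $\fE(A)\neq\emptyset$, then $z(A\vee\cZ(M))=1$.
\end{proposition}
\begin{proof}
For $\mu\in\varphi\circ\fE(A)$, the isometry $L_\mu$ commutes with $A\vee\cZ(M)$. Hence $E_{A\vee\cZ(M)}(L_\mu^*\,\cdot\,L_\mu)$ belongs to $\fE(A\vee\cZ(M))$, and we may assume that $\cZ(M)\subseteq A$. If the conclusion fails, we cut by $1-z(A)$ and assume that $z(A)=0$. We seek a contradiction.

\smallskip\noindent
\emph{Step 1. Reduction to the case $A'\cap M\subseteq A$.}
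Take an $\alpha$-equivariant $\Psi\in\fE(A)$, and put $\mu=\varphi\circ\Psi$. By Lemma \ref{conv}, either $\langle\mu^{1/2},\mu_-^{1/2}\rangle\ne0$ or $\mu=\mu_+$. In both cases, $\mu^{1/2}$ is not orthogonal to $\cE(A^c,L^2(\cB))\xi_\varphi$. By Lemma \ref{av} with $Y=L^2(\cB)$, the map $L=\Phi^{A^c}(L_\mu)$ is nonzero. It commutes with $A_1=A\vee A^c$. Thus $\Theta=E_{A_1}(L^*\,\cdot\,L)$ is a nonzero normal completely positive $A_1$-bimodule map $\cB\to A_1$.

The algebra $A_1$ is regular, contains its relative commutant, and satisfies $z(A_1)=0$. The supports of the conjugates of $\Theta(1)\in\cZ(A_1)$ under the normalizer of $A_1$ have a nonzero join $z\in\cZ(M)$. Partition $z$ into central projections of $A_1$, on each of which one such conjugate is invertible. Normalizing the corresponding conjugates of $\Theta$ and adding them, we get a normal conditional expectation $\cB z\to A_1z$.

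A faithful normal conditional expectation onto a subalgebra that contains its relative commutant is unique \cite[Th\'eor\`eme 1.5.5]{Co}. Let $\Xi:M\to A_1$ be a normal completely positive $A_1$-bimodule map. Applying uniqueness to $(1+\Xi(1))^{-1}(E_{A_1}+\Xi)$, we get
\begin{equation}\label{uniq}
\Xi=\Xi(1)E_{A_1}.
\end{equation}
In particular, the expectation just constructed belongs to $\fE(A_1z)$. We replace $M$ by $Mz$ and $A$ by $A_1z$. Let $\cG$ denote the normalizer of the new $A$.

\smallskip\noindent
\emph{Step 2. There is no nonzero invariant bimodule map.}
Every $y\in\cG$ preserves $E_A$. So $\cG$ acts on $\fE(A)$ by the continuous maps $\Psi\mapsto\Psi^y=\Ad y\circ\Psi\circ\Ad y^*$. This action preserves $\alpha$-equivariance, because $\sigma_t^\varphi(y)y^*=[D\varphi:D(\varphi\circ\Ad y^*)]_t\in A$. The group $\cG$ also acts on the bounded $A$-$A$ bimodule maps $V:L^2(A)\to L^2(\cB)$, by $V^y(\zeta)=yV(y^*\zeta y)y^*$. We have $(V_\Psi)^y=V_{\Psi^y}$.

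Suppose that $V$ is $\cG$-invariant. By \eqref{uniq} for the right actions, the formula $L(\zeta x)=V(\zeta)x$, for $\zeta\in L^2(A)$ and $x\in M$, defines an element $L\in\cL(L^2(\cB))$. It commutes with $\cG$, and hence with $M$. Lemma \ref{two} (a), applied to $T\mapsto L^*qTqL$, gives $L=0$. So $V=0$.

\smallskip\noindent
\emph{Step 3. There is a net of $\alpha$-equivariant $\Psi_n\in\fE(A)$ with $V_{\Psi_n}\to0$ weakly.}
Fix an $\alpha$-equivariant $\Psi\in\fE(A)$. Let $\mathcal V$ be the weak closure of the set of finite sums $\sum_jh_jV_{\Psi^{y_j}}$, where $y_j\in\cG$, $h_j\in\cZ(A)_+$ and $\sum h_j=1$. This set is compact, convex and $\cG$-invariant. It has a unique element $V_0$ that minimizes $\|V\xi_\varphi\|^2=\varphi(V^*V)$.

Note that $V^*V\in\cZ(A)$ for $V\in\mathcal V$. Comparing $V_0$ with $cV+(1-c)V_0$, for projections $c\in\cZ(A)$, we find that $V_0^*V_0\le V^*V$ for all $V\in\mathcal V$. This property characterizes $V_0$ and is preserved by $\cG$. By Step 2, $V_0=0$.

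Given $\zeta\in L^2(\cB)_+$ and $\varepsilon>0$, we can therefore find a sum as above with
\[
\sum_j\langle h_jV_{\Psi^{y_j}}\xi_\varphi,\zeta\rangle<\varepsilon .
\]
Each summand is a positive normal functional of $h_j$ on the abelian algebra $\cZ(A)$. By selecting at each point an index with the smallest density, we may take the $h_j$ to be projections. Then $\Psi_{\zeta,\varepsilon}=\sum_jh_j\Psi^{y_j}$ is an $\alpha$-equivariant element of $\fE(A)$, and $\langle V_{\Psi_{\zeta,\varepsilon}}\xi_\varphi,\zeta\rangle<\varepsilon$.

As $\zeta$ increases in the cone and $\varepsilon\to0$, the positive vectors $V_{\Psi_{\zeta,\varepsilon}}\xi_\varphi$ tend weakly to $0$. By bimodularity, the operators $V_{\Psi_{\zeta,\varepsilon}}$ tend weakly to $0$ as well.

\smallskip\noindent
\emph{Step 4. Conclusion.}
For each $y\in\cG$ we also have $V_{\Psi_n^y}\to0$ weakly. By Lemma \ref{conv}, $\varphi\circ\Psi_n^y\to\mu_+$ pointwise on $\cT$. A cluster point $\Psi_\infty\in\fE(A)$ of the net $(\Psi_n)$ therefore satisfies $\varphi\circ\Psi_\infty^y=\mu_+$ for all $y\in\cG$. So the isometry $V_{\Psi_\infty}$ is $\cG$-invariant, which contradicts Step 2.
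\end{proof}

\section{Results}

\subsection{Regular Subalgebras and their Commutants}
A subalgebra $Q\subseteq M$ is \emph{amenable relative to $D$} if some conditional expectation $\langle M,e\rangle\to Q$ is faithful and normal on $M$. Every injective subalgebra with expectation has this property.

\begin{theorem}\label{main}
Let $M=N\bigstar_D\theta$ satisfy Assumption \ref{ass}, and let $Q\subseteq M$ be a regular von Neumann subalgebra with expectation. Then there are a projection $z\in\cZ(M)$, a Hilbert space $\cK$, and unitaries $W\in M\ovt B(\cK)$ and $v\in N\ovt B(\cK)$ such that
\[
W\Big(\big((Q'\cap M^\omega)z\oplus Q(1-z)\big)\otimes1\Big)W^*\subseteq\{d\in D^\omega\ovt B(\cK):v\theta(d)v^*=d\}.
\]
One can take $z=1$ if $Q=M$, and $z=0$ if $Q$ is amenable relative to $D$. If $N$ has separable predual, one can take $\cK=\ell^2$.
\end{theorem}
\begin{proof}
Choose a faithful normal state $\varphi$ that is preserved by a conditional expectation $E_Q$ onto $Q$. The algebra $P=Q'\cap M^\omega$ is normalized, is invariant under $\sigma^{\varphi^\omega}$, and contains $\cZ(M)$. The average $\Phi^P$ fixes $Q$ pointwise, so it is $Q$-bimodular. Put $z=z(P)$.

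First let $Q=M$. By \eqref{z} and \eqref{inM}, the map $T\mapsto(1-z)\Phi^P(T)(1-z)$ is a positive $M_0$-bimodule map $\cT\to M$. Lemma \ref{two} (a) gives $z=1$, and Proposition \ref{conj} applies. Since $W$ commutes with $P\otimes1$, we obtain
\begin{equation}\label{central}
M'\cap M^\omega\subseteq D^\omega,\qquad\cZ(M)\subseteq D .
\end{equation}
This justifies the supposition made in \S\S2.4.

For general $Q$, we can now treat $Mz$ and $M(1-z)$ separately. If $z=1$, apply Proposition \ref{conj} to $P$. If $z=0$, then $\Phi^P$ is mixing, and $E_Q\circ\Phi^P|_\cT\in\fE(Q)$ by \eqref{inM}. Proposition \ref{bdry} gives $z(Q\vee\cZ(M))=1$, and we apply Proposition \ref{conj} to $Q\vee\cZ(M)$.

If $Q$ is amenable relative to $D$, let $E_Q$ be the restriction to $M$ of the given expectation. Then $\fE(Q)\neq\emptyset$ because $\cT\subseteq\langle M,e\rangle$, and the last argument applies to all of $M$. Finally, if $N_*$ is separable, all the Hilbert spaces in the proof of Proposition \ref{conj} can be taken separable.
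\end{proof}

Since $M$ is generated by $N$ and $u$, and $u^*du=\theta(d)$, the inclusions \eqref{central} are equivalent to
\begin{align*}
\cZ(M)&=\{x\in D\cap\theta(D)\cap N':\theta(x)=x\},\\
M'\cap M^\omega&=\{x\in D^\omega\cap\theta(D^\omega)\cap N':\theta(x)=x\}.
\end{align*}
Ueda's hypothesis passes to the core, so under it the first formula also applies to $\widetilde M$. Thus the case $Q=M$ contains all three formulas of \cite[Theorem 3.3]{U2}.

\subsection{Tensor Product Decompositions}
Tensoring the data of an HNN extension with a factor tensors the extension with that factor. Up to amplification, every decomposition arises in this way.

\begin{corollary}\label{tensor}
Let $M$ be a factor satisfying Assumption \ref{ass}, and let $M=P_1\ovt P_2$. After exchanging $P_1$ and $P_2$ if necessary, there are $\cK$ and unitaries $W\in M^\infty$, $v\in N^\infty$ such that the isomorphism $\Ad W^*:M^\infty\to P_1\ovt P_2^\infty$ carries
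\[
(N^\infty,\ D^\infty,\ \Ad v\circ\theta)\quad\text{to}\quad(P_1\ovt N_2,\ P_1\ovt D_2,\ \mathrm{id}\otimes\theta_2)
\]
for some $N_2,D_2,\theta_2$. The conditional expectations split accordingly, and $P_2^\infty=N_2\bigstar_{D_2}\theta_2$.
\end{corollary}
\begin{proof}
The subfactor $P_1$ is regular with expectation, and $P_2\subseteq P_1'\cap M^\omega$. By Theorem \ref{main}, we may assume that $W(P_1\otimes1)W^*$ lies in $D^\infty$ and is fixed pointwise by $\theta'=\Ad v\circ\theta$. Note that $M^\infty$ is the HNN extension of $N^\infty$ by $\theta'$, with stable unitary $uv^*$ and expectations $E_D$ and $\Ad v\circ E_\theta\circ\Ad v^*$.

Transport these data by $\Ad W^*$. By the splitting theorem of Ge and Kadison \cite{GK}, every von Neumann algebra between $P_1\otimes1$ and $P_1\ovt P_2^\infty$ has the form $P_1\ovt S$. This defines $N_2$ and $D_2$. The map $\theta'$ and the expectations are normal and $P_1$-bimodular, so they split. The stable unitary commutes with $P_1$, so it lies in $P_2^\infty$. Together with $N_2$, it generates $P_2^\infty$. The conditions that characterize an HNN extension pass to these subalgebras.
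\end{proof}

\begin{corollary}
Let $M$ be a factor satisfying Assumption \ref{ass}, with $D$ of type I. For every regular $Q\subseteq M$ with expectation, either $Q$ or $Q'\cap M$ is of type I, and $Q$ is of type I if it is injective. In particular, $M$ is prime.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, one of $Q$ and $Q'\cap M$ is isomorphic to the range of a normal conditional expectation on the type I algebra $D^\infty$. If $Q$ is injective, this holds for $Q$.
\end{proof}

By Remarks \ref{cases} (3), the corollary applies when $D$ and $\theta(D)$ are Cartan subalgebras of a factor $N$ that is not of type I. For this case, \cite[Remarks 3.6 (4)]{U2} shows that $M$ does not absorb the hyperfinite II$_1$ factor, and \cite{CH} contains related primeness results.

\subsection{On the Hypotheses}
The most general statement one could hope for is Theorem \ref{main} for every HNN extension. It fails for $N=D=\mathbf C$ and $Q=M=L(\mathbf Z)$, so a non-ascending condition is needed. The next example shows that this condition is not sufficient, even when $M$ is a factor.

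\begin{example}\label{ex}{\rm
Let $N=\bigoplus_{k\in\mathbf Z}N_k$, where $N_0=R_1\ovt R_2$ is a tensor product of two II$_1$ factors and $N_k=\mathbf C$ for $k\ne0$. Let $D=\ell^\infty(\mathbf Z)$ be the center of $N$, let $\theta$ be the shift, and take the center valued trace for both expectations. Then $D\neq N\neq\theta(D)$. If $\delta$ is the unit of $N_0$, then $M$ is generated by $N_0$ and the matrix units $u^j\delta u^{-k}$. So $M$ is the factor $R_1\ovt R_2\ovt B(\ell^2(\mathbf Z))$.

For $Q=R_1$, both $Q$ and $Q'\cap M$ are of type II, whereas $D^\infty$ is of type I. Hence Theorem \ref{main} and Corollary \ref{tensor} fail. Here every part of (I) holds except the equality $\psi=\psi_\theta$ on $\cZ(N)$.}
\end{example}

Regularity and amplification are needed as well. In $L(\mathbf F_2)=L(\mathbf Z)\bigstar_{\mathbf C}\mathrm{id}$, the conclusion fails for the non-regular subalgebra $Q=L(\mathbf Z)$. Without amplification, it fails for a unital copy $Q$ of $M_2(\mathbf C)$. We do not claim that Assumption \ref{ass} is the weakest possible hypothesis when $N$ is not a factor.

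\begin{thebibliography}{99}
\bibitem{AH} H.~Ando and U.~Haagerup, Ultraproducts of von Neumann algebras, \emph{J. Funct. Anal.} 266 (2014).
\bibitem{BC} R.~Boutonnet and A.~Carderi, Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups, \emph{Geom. Funct. Anal.} 25 (2015).
\bibitem{CH} I.~Chifan and C.~Houdayer, Bass--Serre rigidity results in von Neumann algebras, \emph{Duke Math. J.} 153 (2010).
\bibitem{CdSS} I.~Chifan, R.~de Santiago and W.~Sucpikarnon, Tensor product decompositions of II$_1$ factors arising from extensions of amalgamated free product groups, arXiv:1710.05019.
\bibitem{Co} A.~Connes, Une classification des facteurs de type III, \emph{Ann. Sci. \'Ecole Norm. Sup.} 6 (1973).
\bibitem{GK} L.~Ge and R.~Kadison, On tensor products of von Neumann algebras, \emph{Invent. Math.} 123 (1996).
\bibitem{GCDK} A.~Gily\'en, C.-F.~Chen, J.~F.~Doriguello and M.~J.~Kastoryano, Quantum generalizations of Glauber and Metropolis dynamics, preprint (2024).
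\bibitem{Ha} K.~Hasegawa, Bass--Serre trees of amalgamated free product $C^*$-algebras, \emph{Int. Math. Res. Not.} (2019).
\bibitem{HI} C.~Houdayer and Y.~Isono, Factoriality, Connes' type III invariants and fullness of amalgamated free product von Neumann algebras, arXiv:1712.01747.
\bibitem{Io} A.~Ioana, Cartan subalgebras of amalgamated free product II$_1$ factors, arXiv:1207.0054.
\bibitem{Is} Y.~Isono, Unitary conjugacy for type III subfactors and W$^*$-superrigidity, arXiv:1902.01049.
\bibitem{Ma} A.~Marrakchi, Spectral gap characterization of full type III factors, \emph{J. Reine Angew. Math.} 753 (2019).
\bibitem{MR} T.~Mei and \'E.~Ricard, Free Hilbert transforms, \emph{Duke Math. J.} 166 (2017).
\bibitem{OP} N.~Ozawa and S.~Popa, On a class of II$_1$ factors with at most one Cartan subalgebra, \emph{Ann. of Math.} 172 (2010).
\bibitem{PV} S.~Popa and S.~Vaes, Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of free groups, \emph{Acta Math.} 212 (2014).
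\bibitem{Su} W.~Sucpikarnon, Classification of tensor decompositions for II$_1$ factors, arXiv:1908.07440.
\bibitem{Ta} M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.
\bibitem{U1} Y.~Ueda, HNN extensions of von Neumann algebras, \emph{J. Funct. Anal.} 225 (2005).
\bibitem{U2} Y.~Ueda, A relationship between HNN extensions and amalgamated free products in operator algebras, arXiv:math/0601706.
\bibitem{Va} S.~Vaes, Normalizers inside amalgamated free product von Neumann algebras, arXiv:1305.3225.
\end{thebibliography}

\end{document}
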